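# A short proof of well-posedness for the Peskin problem in Hölder spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori, Rodenberg and Spirn proved that the two-dimensional Peskin problem is locally well posed in the little Hölder space $h^{1,\gamma}$ for every $0<\gamma<1$. We give a short, self-contained proof. The kernels of the nonlinearity depend on the curve only through its divided difference on the unit circle. This divided difference is linear in the curve and lies in a Banach algebra, so all the nonlinear estimates reduce to one linear and one bilinear bound. The same formula gives short proofs of their theorems on smoothing, sharp stability of circles, and global behavior.

## 1. Introduction

### The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with distance $d=d(\theta,s)\le\pi$. The Peskin problem describes a closed elastic filament $X(\cdot,t):\mathbb T\to\mathbb C$ in a Stokes fluid:

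$$
\partial_tX=F(X),\qquad F(X)(\theta)=-\,\mathrm{p.v.}\!\int_{\mathbb T}\partial_s\big[G(X(\theta)-X(s))\big]X'(s)\,ds. \tag{1}
$$

Here $4\pi G(x)=-\log|x|\,I+x\otimes x/|x|^2$.

Write $\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$ for the norm of $C^\alpha(\mathbb T)$. Fix $0<\gamma<1$, and let $\|X\|=\|X\|_\infty+\|X'\|_\gamma$ be the norm of $C^{1,\gamma}$. The space $h^{1,\gamma}$ is the closure of $C^\infty$ in $C^{1,\gamma}$. It contains $C^{1,\alpha}$ for $\alpha>\gamma$, and translations act continuously on it. For $M\ge1$ put

$$
|X|_*=\inf_{\theta\ne s}\frac{|X(\theta)-X(s)|}{d(\theta,s)},\qquad
\mathcal O=\{X\in C^{1,\gamma}:|X|_*>0\},\qquad
\mathcal O_M=\{\|X\|\le M,\ |X|_*\ge 1/M\}.
$$

Let $\mathcal Hf(\theta)=\frac1{2\pi}\mathrm{p.v.}\int\cot\frac{\theta-s}2\,f(s)\,ds$ be the Hilbert transform, whose symbol is $-i\operatorname{sgn}n$. Set
$$\Lambda=-\tfrac14\mathcal H\partial_\theta,\qquad S(t)=e^{t\Lambda},\qquad R=F-\Lambda .$$
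The symbol of $\Lambda$ is $-|n|/4$.

Let $X\in C([0,T];\mathcal O)$ with $X(0)=X_0$. As in [1], $X$ is a *strong solution* if $X\in C^1([0,T];C^\gamma)$ and (1) holds. It is a *mild solution* if

$$
X(t)=S(t)X_0+\int_0^tS(t-\tau)R(X(\tau))\,d\tau. \tag{2}
$$

**Theorem 1** (Mori–Rodenberg–Spirn [1, Theorem 1.3]). *Let $0<\gamma<1$ and $X_0\in h^{1,\gamma}\cap\mathcal O$.*

1. *There is a mild solution on some interval $[0,T]$. If $X_0\in\mathcal O_M$, then $T>0$ can be chosen depending only on $M$ and $\gamma$.*
2. *On any interval $[0,T]$ there is at most one mild solution.*
3. *Suppose the mild solution exists on $[0,T]$. Then there is $\varepsilon>0$ such that every $Y_0\in h^{1,\gamma}$ with $\|Y_0-X_0\|\le\varepsilon$ has a mild solution $Y$ on $[0,T]$. The map $Y_0\mapsto Y\in C([0,T];C^{1,\gamma})$ is Lipschitz.*
4. *Mild solutions and strong solutions are the same.*

The uniform time and the Lipschitz dependence are slightly more than is stated in [1]. Data outside $h^{1,\gamma}$ are treated in Remark 7.

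### Previous results

Lin and Tong [2] independently proved well-posedness in $H^{5/2}$. Later work reached critical regularity:

- García-Juárez, Mori and Strain [3] treat data near equilibrium in the Wiener algebra, and prove analyticity there.
- Chen and Nguyen [4] treat data in the closure of $C^2$ in $\dot B^1_{\infty,\infty}$.
- Cameron and Strain [5], García-Juárez and Haziot [6], and Chen, Hu and Nguyen [7] allow nonlinear tension.

The Hölder theory has been extended to three dimensions [8] and to anchored filaments [9]. Tong and Wei [10] prove global existence under a geometric condition. These papers pursue stronger or different results and need substantial additional estimates. For Theorem 1 itself, the most direct earlier proof I know is the original one.

### What is new

The contribution is the proof, which is complete by the end of Section 3. It rests on two observations.

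First, $R$ factors through a Banach algebra of kernels, by formula (3) below. No difference $R(X)-R(Y)$ and no variation of $R$ has to be expanded and estimated.

Second, it suffices to map $C^{1,\gamma}$ into $C^\mu$ for a single $\mu\in(\gamma,1)$. The sharper $C^{2\gamma}$ bound of [1] forces one to differentiate $R(X)$ when $\gamma>1/2$. We neither need nor prove that bound.

| Step | In [1] | Here |
|---|---|---|
| Kernel bounds | Six lemmas on products of difference quotients (§2) | Three identities for one kernel that is linear in $X$ |
| Bound on $R$ | Two operators, three cases for $\gamma$ (§3.2) | One bilinear estimate for all $\gamma$ |
| Lipschitz bounds on $R$ and $DR$ | First and second variations expanded into many integrals (§3.3, §5.3) | Automatic in a Banach algebra |
| Parts 1–3 of Theorem 1 | Operator interpolation, local contraction, continuation, generalized Gronwall lemma | One contraction on the whole time interval |
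| Smoothing | Commutator induction and bootstrap (§4.1) | One use of the implicit function theorem |

Beyond calculus and elementary Fourier analysis, the proof of Theorem 1 uses two results. One is the contraction principle. The other is Privalov's theorem that $\mathcal H$ is bounded on $C^\alpha$ for $0<\alpha<1$ [15, Ch. III, §13]. Sections 4–6 then prove the other three theorems in the introduction of [1].

Several ingredients are borrowed. The splitting $F=\Lambda+R$ comes from [1], as does the observation that the kernel of $R$ is an exact derivative. Complex notation is used in [10], and difference quotients are basic to [1, 4, 5]. Normed classes of weakly singular kernels and analytic dependence on the curve are known themes in potential theory [11, 12]. The exponentially weighted norm in Section 3 is Bielecki's device. Section 4 uses Angenent's parameter trick [13]; compare [14] for the Muskat problem.

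All Banach spaces are regarded as real. *Analytic* means locally the sum of a norm-convergent power series of bounded multilinear maps. We fix

$$\gamma<\mu<\min(1,2\gamma).$$

Constants may depend on $\gamma$ and $\mu$.

## 2. The nonlinearity

Put $z=e^{i\theta}$ and $w=e^{is}$, and define

$$
q(\theta,s)=\frac{X(s)-X(\theta)}{w-z},\qquad
B(k,f)(\theta)=\frac1{8\pi}\int_{\mathbb T}\partial_sk(\theta,s)\,f(s)\,ds .
$$

Since $2d/\pi\le|w-z|\le d$, we have $|q|\ge|X|_*$.

In complex notation,
$$4\pi G(x)v=-v\log|x|+\tfrac12v+\tfrac12(x/\bar x)\,\bar v.$$
For $x=X(\theta)-X(s)=(z-w)q$ we have
$$x/\bar x=-zw\,q/\bar q,\qquad \partial_s\log|x|=-\tfrac12\cot\tfrac{\theta-s}2+\partial_s\log|q|.$$
Insert these in (1). The cotangent gives $\Lambda X$, and what remains is

$$
\boxed{\,R(X)=B\big(\log|q|^2,\ X'\big)+B\big(zw\,q/\bar q,\ \overline{X'}\big).\,} \tag{3}
$$

Let $\omega=d/\pi\le1$. Let $\mathcal A$ consist of the continuous functions $k:\mathbb T^2\to\mathbb C$ for which $k_\theta$, $k_s$ and $k_{s\theta}$ exist and are continuous off the diagonal, and

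$$
\|k\|_{\mathcal A}=\sup_{\theta\neq s}\Big(|k|+\omega^{1-\gamma}\big(|k_\theta|+|k_s|\big)+\omega^{2-\gamma}|k_{s\theta}|\Big)<\infty .
$$

This space contains the smooth functions, and conjugation is an isometry of it.

**Lemma 2.** *$\mathcal A$ is a Banach algebra under pointwise multiplication. The maps $k\mapsto1/k$ and $k\mapsto\log|k|^2$ are analytic from the open set of nowhere vanishing $k\in\mathcal A$ into $\mathcal A$. They are bounded and Lipschitz on each set $\{\|k\|_{\mathcal A}\le M,\ |k|\ge1/M\}$.*

*Proof.* A Cauchy sequence converges uniformly, and its derivatives converge locally uniformly off the diagonal. So $\mathcal A$ is complete. The Leibniz rule gives $\|kl\|_{\mathcal A}\le\|k\|_{\mathcal A}\|l\|_{\mathcal A}$, where for the cross terms $k_sl_\theta+k_\theta l_s$ we use $\omega^{2-\gamma}\le(\omega^{1-\gamma})^2$.

In the same way, the formulas
$$\nabla(1/k)=-\nabla k/k^2,\qquad (1/k)_{s\theta}=2k_sk_\theta/k^3-k_{s\theta}/k^2$$
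bound $\|1/k\|_{\mathcal A}$ in terms of $M$. The remaining bounds and the Lipschitz estimates follow from

$$
\frac1k-\frac1l=\frac{l-k}{kl},\qquad
\log|k|^2-\log|l|^2=\int_0^1\frac{k\bar k-l\bar l}{r\,k\bar k+(1-r)\,l\bar l}\,dr .
$$

The last denominator is at least $M^{-2}$, so the integrand is a continuous $\mathcal A$-valued function of $r$. Taking $l=1$ shows that $\log|k|^2\in\mathcal A$.

Finally, for small $l$, the power series of $(1+l/k)^{-1}$ and $2\operatorname{Re}\log(1+l/k)$ converge in $\mathcal A$. This gives analyticity. ∎

**Lemma 3.** *The linear map $X\mapsto q$ is bounded from $C^{1,\gamma}$ to $\mathcal A$.*

*Proof.* Let $g(\theta)=X'(\theta)/(ie^{i\theta})$, so that $\|g\|_\gamma\le C\|X\|$. Integrating over the shorter arc, we have $q=(w-z)^{-1}\int_\theta^sg(r)\,ie^{ir}\,dr$. Hence

$$|q-g(\theta)|+|q-g(s)|\le C\|X\|\,d^\gamma .$$

In particular $|q|\le C\|X\|$, and $q$ extends continuously to the diagonal. Differentiating $(w-z)q=X(s)-X(\theta)$ gives

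$$
(w-z)q_s=iw\,(g(s)-q),\qquad (w-z)q_\theta=iz\,(q-g(\theta)),\qquad (w-z)q_{s\theta}=iz\,q_s-iw\,q_\theta .
$$

The first two identities give $|q_s|+|q_\theta|\le C\|X\|d^{\gamma-1}$. The third then gives $|q_{s\theta}|\le C\|X\|d^{\gamma-2}$. ∎

**Lemma 4.** *The bilinear map $B$ is bounded from $\mathcal A\times C^\gamma$ to $C^\mu$.*

*Proof.* Let $\|k\|_{\mathcal A}=\|f\|_\gamma=1$. Since $|k_s|\le Cd^{\gamma-1}$ is integrable, $|B(k,f)|\le C$. Since $k$ is also continuous and periodic, $\int k_s\,ds=0$. For two points $\theta,\tilde\theta$ at distance $\delta$ we therefore have

$$
B(k,f)(\tilde\theta)-B(k,f)(\theta)=\frac1{8\pi}\int_{\mathbb T}\big(k_s(\tilde\theta,s)-k_s(\theta,s)\big)\big(f(s)-f(\theta)\big)\,ds .
$$

The region $d(\theta,s)\le2\delta$ contributes at most $C\delta^\gamma\int_0^{3\delta}r^{\gamma-1}dr\le C\delta^\mu$.

In the region $d(\theta,s)>2\delta$, the short arc from $\theta$ to $\tilde\theta$ stays at distance at least $d/2$ from $s$. By the bound on $k_{s\theta}$, the integrand is at most
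$$C\delta\,d^{2\gamma-2}\le C\delta^\mu d^{2\gamma-\mu-1}.$$
Its integral is at most $C\delta^\mu$, because $\mu<2\gamma$. ∎

Formula (3) writes $R$ as a composition of the maps in these three lemmas, and $|q|\ge1/M$ on $\mathcal O_M$. This proves:

**Proposition 5.** *The map $R:\mathcal O\to C^\mu$ is analytic. It is bounded and Lipschitz on each $\mathcal O_M$.*

Analyticity will not be used until Section 4.

## 3. Proof of Theorem 1

The function $\varphi(y)=\frac{4}{\pi(1+16y^2)}$ has Fourier transform $e^{-|\xi|/4}$. Hence

$$
S(t)f(\theta)=\int_{\mathbb R}\varphi(y)\,f(\theta+ty)\,dy. \tag{4}
$$

It follows that $\|S(t)f\|\le\|f\|$ and $\|S(t)f-f\|_\infty\le Ct^\gamma[f]_\gamma$. By dominated convergence, $t\mapsto S(t)f$ is continuous from $[0,\infty)$ to $h^{1,\gamma}$ whenever $f\in h^{1,\gamma}$.

Put $\kappa(t)=1+t^{\mu-\gamma-1}$. This function is integrable at $0$.

**Lemma 6.** *For $f\in C^\mu$, the map $t\mapsto S(t)f$ is continuous from $(0,\infty)$ to $h^{1,\gamma}$, and $\|S(t)f\|\le C\kappa(t)\|f\|_\mu$.*

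*Proof.* For $j=1,2$ we have $\int\varphi^{(j)}=0$, so

$$
|\partial_\theta^jS(t)f|=t^{-j}\Big|\int\varphi^{(j)}(y)\big(f(\theta+ty)-f(\theta)\big)\,dy\Big|\le Ct^{\mu-j}[f]_\mu .
$$

To get the bound, apply $[g]_\gamma\le2\|g\|_\infty^{1-\gamma}\|g'\|_\infty^\gamma$ to $g=\partial_\theta S(t)f$. The map $t\mapsto S(t)f$ is continuous into $C^0$ and locally bounded in $C^2$. Since $C^2$ embeds compactly in $h^{1,\gamma}$, it is continuous into $h^{1,\gamma}$. ∎

By dominated convergence, if $g:(0,T]\to C^\mu$ is bounded and continuous, then
$$Jg(t)=\int_0^tS(\tau)g(t-\tau)\,d\tau$$
belongs to $C([0,T];h^{1,\gamma})$.

**A truncated equation.** We have $\big||X|_*-|Y|_*\big|\le\|X'-Y'\|_\infty$. So every point within $1/(2M)$ of $\mathcal O_M$ lies in $\mathcal O_{2M}$. Define

$$R_M(X)=\max\{0,\ 1-2M\operatorname{dist}(X,\mathcal O_M)\}\,R(X),$$

extended by zero outside $\mathcal O_{2M}$. By Proposition 5, $R_M$ is bounded and Lipschitz from all of $C^{1,\gamma}$ to $C^\mu$. It equals $R$ on $\mathcal O_M$.

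Let $T>0$ be arbitrary, and give $C([0,T];C^{1,\gamma})$ the norm $\sup_te^{-\lambda t}\|Y(t)\|$. By Lemma 6, the map $Y\mapsto JR_M(Y)$ has Lipschitz constant at most $C_M\int_0^\infty e^{-\lambda\tau}\kappa(\tau)\,d\tau$. Choose $\lambda=\lambda_M$ so that this is at most $1/2$. By the contraction principle, for every $Y_0\in h^{1,\gamma}$ the equation

$$
Y(t)=S(t)Y_0+JR_M(Y)(t) \tag{5}
$$

has exactly one solution in $C([0,T];C^{1,\gamma})$. Any two such solutions satisfy

$$
\|Y(t)-\tilde Y(t)\|\le2e^{\lambda_M t}\,\|Y_0-\tilde Y_0\|. \tag{6}
$$

For functions with values in $\mathcal O_M$, equations (5) and (2) coincide.

**Part 1.** Let $X_0\in\mathcal O_M$, and let $X$ solve (5) with $R_{2M}$ and data $X_0$. Then

$$
\|X(t)\|\le M+C_M\int_0^t\kappa,\qquad
\|X'(t)-X_0'\|_\infty\le CMt^\gamma+C_M\int_0^t\kappa .
$$

So $X$ stays in $\mathcal O_{2M}$, and is a mild solution, for a time depending only on $M$ and $\gamma$.

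**Part 2.** A mild solution on $[0,T]$ has compact range in $\mathcal O$. Two mild solutions therefore lie in a common $\mathcal O_M$. Both solve (5), so they are equal.

**Part 3.** Let $X$ take values in $\mathcal O_M$, and let $Y$ solve (5) with $R_{2M}$ and data $Y_0$. If $\|Y_0-X_0\|\le e^{-\lambda_{2M}T}/(4M)$, then (6) gives $\|Y(t)-X(t)\|\le1/(2M)$ on $[0,T]$. So $Y$ takes values in $\mathcal O_{2M}$ and is a mild solution. The Lipschitz bound is (6).

**Part 4.** Let $X\in C([0,T];\mathcal O)$ with $X(0)=X_0$. By Privalov's theorem and Proposition 5, $\Lambda X+R(X)\in C([0,T];C^\gamma)$. Thus $X$ is a strong solution if and only if

$$X(t)=X_0+\int_0^t\big(\Lambda X+R(X)\big)\,d\tau .$$

Let $x_n(t)$ and $r_n(t)$ be the Fourier coefficients of $X(t)$ and $R(X(t))$. This identity and (2) each say exactly that $\dot x_n=-\frac{|n|}4x_n+r_n$ for every $n$. So they are equivalent. ∎

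**Remark 7.** For $t>0$ the right side of (2) lies in $h^{1,\gamma}$. By continuity, a mild solution takes all its values in $h^{1,\gamma}$, including its initial value. Part 3 is written in [1] for $Y_0\in C^{1,\gamma}$, but it must therefore be read with $Y_0\in h^{1,\gamma}$.

For other $Y_0\in C^{1,\gamma}$ near $X_0$, run the same contraction in the bounded continuous functions on $(0,T]$. This gives a solution of (2) satisfying (6). Only continuity at $t=0$ fails.

## 4. Smoothing

The following result contains [1, Theorem 1.4], which states that $X\in C^1([\varepsilon,T];C^n)$ for all $n$ and all $\varepsilon>0$.

**Theorem 8.** *A mild solution $X$ on $[0,T]$ is real-analytic on $\mathbb T\times(0,T]$. Moreover, there is a ball $U\subset h^{1,\gamma}$ around $X_0$ such that, for every $n$, solutions with data in $U$ satisfy*

$$
t^n\|\partial_\theta^n(Y-\tilde Y)(t)\|_\infty\le C_n\|Y_0-\tilde Y_0\|,\qquad 0<t\le T. \tag{7}
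$$

We use the analytic implicit function theorem [16, §15]. If $\Psi(p,W)$ is analytic, $\Psi(p_0,W_0)=0$, and $D_W\Psi(p_0,W_0)$ is invertible, then the zeros of $\Psi$ near $(p_0,W_0)$ form the graph of an analytic map $p\mapsto W$.

*Proof.* By Theorem 1 and Remark 7, $X$ and the solutions $Y$ with nearby data exist on a common interval slightly longer than $[0,T]$. For $(a,b)$ near $(0,1)$ put $Y^{a,b}(\theta,t)=Y(\theta+at,bt)$. Since $R$ commutes with translations in $\theta$, equation (2) shows that $W=Y^{a,b}$ solves

$$
W=S^{a,b}(\cdot)Y_0+b\,J^{a,b}R(W). \tag{8}
$$

Here $S^{a,b}$ and $J^{a,b}$ are defined like $S$ and $J$, with $\varphi$ replaced by

$$
\varphi^{a,b}(y)=\frac1b\,\varphi\Big(\frac{y-a}b\Big)=b\,\varphi(y)\Big(1+\frac{b^2-1+16a^2-32ay}{1+16y^2}\Big)^{-1}.
$$

The right side of (8) is an analytic function of $(a,b,Y_0,W)$ with values in $C([0,T];C^{1,\gamma})$, for the following reasons.

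- The operators $S$ and $J$ are linear in $\varphi$. The proofs of their boundedness and continuity in Section 3 use only the norm $\sup_y(1+y^2)(|\varphi|+|\varphi'|+|\varphi''|)$.
- The map $(a,b)\mapsto\varphi^{a,b}$ is analytic in that norm, by the geometric series in the algebra $C_b^2(\mathbb R)$.
- The map $W\mapsto R(W)$ is analytic from $C([0,T];\mathcal O)$ to $C([0,T];C^\mu)$, by the argument of Section 2 in the Banach algebra $C([0,T];\mathcal A)$.

For large $M$ we have $R=R_M$ near the range of $X$. So the $W$-derivative of the right side of (8) at $(0,1,X_0,X)$ has weighted norm at most $1/2$, and the implicit function theorem applies.

As $(a,b,Y_0)\to(0,1,X_0)$, we have $Y^{a,b}\to X$ in $C([0,T];C^{1,\gamma})$. This follows from (6) and the continuity of translations on $h^{1,\gamma}$. Hence $Y^{a,b}$ lies on the analytic graph. That is, $(a,b,Y_0)\mapsto Y^{a,b}$ is analytic near $(0,1,X_0)$.

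In particular, for fixed $\theta$ and $t>0$, the function $(a,b)\mapsto X(\theta+at,bt)$ is analytic. This is the first claim.

On a fixed smaller ball, each derivative of a convergent power series is bounded. Since $\partial_a^nY^{a,1}|_{a=0}=t^n\partial_\theta^nY$, this gives (7). ∎

## 5. Stability of circles

By a *circle* we mean a curve $c_0+c_1z$ with $c_0,c_1\in\mathbb C$ and $c_1\ne0$. Let $\mathcal P$ be the projection onto the Fourier modes $0$ and $1$, and let $\Pi=I-\mathcal P$.

**Theorem 9** ([1, Theorem 1.6]). *There is $\eta_0=\eta_0(\gamma)>0$ with the following property. Let $X_0\in h^{1,\gamma}$, let $\mathcal PX_0$ be a circle of radius $r$, and suppose $\eta:=\|\Pi X_0\|\le\eta_0r$. Then the solution is global, and there is a circle $Z_\infty$ such that*

$$
\|\Pi X(t)\|\le C\eta\,e^{-t/4},\qquad \|\mathcal PX(t)-Z_\infty\|\le \frac Cr\,\eta^2e^{-t/2}.
$$

*For every $n$ and $t\ge\varepsilon>0$ we also have $\|\Pi X(t)\|_{C^n}\le C_{n,\varepsilon}\,\eta\,e^{-t/4}$.*

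Adding these estimates gives the bounds on $X(t)-Z_\infty$ stated in [1].

*Proof.* **Linearization.** Formula (3) gives

$$
R(c_0+c_1X)=c_1R(X)\qquad(c_1\neq0). \tag{9}
$$

So the maps $X\mapsto c_0+c_1X$ preserve solutions, and we may assume $\mathcal PX_0=z$.

For $X=z$ we have $q=1$ and $R(z)=B(zw,-i\bar w)=z/4=-\Lambda z$. Thus circles are stationary.

Let $p$ be the divided difference of a perturbation $Y$. Differentiate (3) at $X=z$ and integrate by parts:

$$
\begin{aligned}
DR(z)Y&=B(p+\bar p,\ iw)+B\big(zw(p-\bar p),\ -i\bar w\big)+B\big(zw,\ \overline{Y'}\big)\\
&=\frac1{8\pi}\int_{\mathbb T}\Big((w+z)p+(w-z)\bar p+zw\overline{Y(s)}\Big)\,ds .
\end{aligned}
$$

The last two terms of the integrand add up to $zw\overline{Y(\theta)}$, whose integral is zero. Since $\frac{w+z}{w-z}=i\cot\frac{\theta-s}2$, we get $DR(z)=\frac i4\mathcal H$. This operator is complex-linear, so by (9) it is the derivative of $R$ at every circle.

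Write $F=L+N$, where $L=\Lambda+\frac i4\mathcal H$ and $N=R-\frac i4\mathcal H$. The symbol of $L$ is $0$ at $n=0$ and $-|n-1|/4$ otherwise. Hence $L\mathcal P=0$ and $e^{tL}\Pi f=z\,S(t)(\bar z\,\Pi f)$. Using Section 3 for $t\le1$, and summing the Fourier series for $t\ge1$, we obtain

$$
\|e^{tL}\Pi f\|\le Ce^{-t/4}\|f\|,\qquad \|e^{tL}\Pi f\|\le Ce^{-t/4}\kappa(t)\|f\|_\mu. \tag{10}
$$

The map $N:\mathcal O\to C^\mu$ is analytic, and both $N$ and $DN$ vanish at every circle. Taylor's formula at $\mathcal PX$ gives $\delta>0$ such that

$$
\|N(X)\|_\mu\le C\|\Pi X\|^2\qquad\text{when }\|X-z\|\le\delta. \tag{11}
$$

Take $\delta$ small enough that this ball lies in some $\mathcal O_M$.

**Decay.** Comparing Fourier coefficients, as in Part 4 above, gives

$$
\Pi X(t)=e^{tL}\Pi X_0+\int_0^te^{(t-\tau)L}\Pi N(X(\tau))\,d\tau,\qquad \partial_t\mathcal PX=\mathcal PN(X).
$$

Let $m(t)=\sup_{\tau\le t}e^{\tau/4}\|\Pi X(\tau)\|$. The integrals $\int_0^t\kappa(t-\tau)e^{-\tau/4}d\tau$ are bounded uniformly in $t$. So, as long as $\|X-z\|\le\delta$, estimates (10) and (11) give

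$$
m(t)\le C_0\big(\eta+m(t)^2\big),\qquad \|\partial_t\mathcal PX(t)\|\le C_0\,m(t)^2e^{-t/2},
$$

with a constant $C_0\ge1$.

The function $m$ is continuous and $m(0)=\eta$. If $4C_0^2\eta_0<1$, the first inequality forces $m\le2C_0\eta$. Then $\|X-z\|\le m+2C_0m^2\le\delta/2$, provided $\eta_0$ is small.

Thus $X$ never leaves the ball, and it is global because the existence time in Theorem 1 is uniform. The bound on $m$ is the first estimate. Integrating $\partial_t\mathcal PX$ from $t$ to $\infty$ gives the second.

**Higher norms.** We may assume $\varepsilon\le1$. Let $U$ be the ball from Theorem 8 for the stationary solution $z$ on $[0,1]$. If $\eta_0$ is small, then $X(\tau)$ and $\mathcal PX(\tau)$ lie in $U$ for all $\tau\ge0$. Apply (7) at time $\varepsilon$ to the data $X(t-\varepsilon)$ and to the stationary data $\mathcal PX(t-\varepsilon)$. This gives

$$\|X(t)-\mathcal PX(t-\varepsilon)\|_{C^n}\le C_{n,\varepsilon}\|\Pi X(t-\varepsilon)\|.$$

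Applying $\Pi$, which is bounded on $C^n$, finishes the proof. ∎

## 6. Equilibria and global behavior

As in [1], curves are oriented counterclockwise. Let $T_*$ be the maximal existence time, and let $\varrho_\alpha(X)=\|X'\|_\alpha/|X|_*$.

**Theorem 10** ([1, Theorems 1.6 and 1.8]).

1. *If $T_*<\infty$, then $\varrho_\alpha(X(t))\to\infty$ as $t\to T_*$, for every $\alpha\in(0,1)$.*
2. *The only equilibria are the circles.*
3. *If $T_*=\infty$ and $\liminf_{t\to\infty}\varrho_\alpha(X(t))<\infty$ for some $\alpha\in(0,1)$, then Theorem 9 applies from some time on.*

*Proof.* By Theorem 8, at positive times $X$ is a strong solution for every Hölder exponent. In particular $T_*$ does not depend on the exponent.

**Part 1.** Suppose $\varrho_\alpha(X(t))\le K$ at some $t>0$. By (9) we may normalize so that $X(0,t)=0$ and $|X(t)|_*=1$. The $C^{1,\alpha}$ norm is then at most $(1+\pi)K$. Theorem 1 with exponent $\alpha$ gives $T_*-t\ge T(K,\alpha)>0$. This fails for all $t$ close to $T_*$.

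For Parts 2 and 3 we follow the energy argument of [1]. It uses the classical properties of the Stokes single layer potential [17, §2.3], from which (1) is derived. For smooth $X\in\mathcal O$, let $u(x)=\int G(x-X(s))X''(s)\,ds$, with associated pressure $p$. Then:

- $u$ is continuous in the plane, and $u\circ X=F(X)$ by an integration by parts.
- $u$ and $p$ are smooth up to the curve from each side. Off the curve, $\Delta u=\nabla p$ and $\operatorname{div}u=0$.
- With $\nu$ the outer normal, the inner minus the outer value of $(\nabla u+\nabla u^{T}-pI)\nu$ is $X''/|X'|$.
- At infinity, $u=O(|x|^{-1})$ and $\nabla u,\,p=O(|x|^{-2})$, because $\int X''=0$.

By the divergence theorem, the enclosed area is constant in time, and the energy $\mathcal E=\frac12\int|X'|^2$ satisfies

$$
\frac{d\mathcal E}{dt}=-\int_{\mathbb T}X''\cdot u(X)\,d\theta=-\frac12\int_{\mathbb R^2}|\nabla u+\nabla u^{T}|^2\,dx\qquad(t>0).
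$$

**Part 2.** Suppose $d\mathcal E/dt=0$ at some positive time. Then $u$ is a rigid motion on each side of the curve, so $u=0$ by decay and continuity. Hence $p$ is constant on each side, and the jump condition reads $X''=icX'$ with a real constant $c$. A simple closed counterclockwise curve must have $c=1$. So $X$ is a circle.

**Part 3.** Let $\varrho_\alpha(X(t_j))\le K$ with $t_j\to\infty$. We have $\pi|X|_*^2\le\mathcal E$. By the isoperimetric inequality, the area is at most $\pi\|X'\|_\infty^2$. Therefore $\|X'(t_j)\|_\alpha$ is bounded above, and $|X(t_j)|_*$ is bounded away from zero.

Fix $0<\beta<\alpha$. A subsequence of $X(\cdot,t_j)-X(0,t_j)$ converges in $C^{1,\beta}$ to some $W_0\in h^{1,\beta}$ with $|W_0|_*>0$. Let $W$ be the solution with data $W_0$. By continuous dependence, $\mathcal E(W(t))=\lim_j\mathcal E(X(t_j+t))$. This limit does not depend on $t$, because the energy of $X$ is monotone.

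By the argument for Part 2, each $W(t)$ with $t>0$ is a circle, and hence so is $W_0$. Thus Theorem 9 with exponent $\beta$ applies to $X(t_j)$ for large $j$. It gives convergence to a circle in $C^2$. So Theorem 9 with exponent $\gamma$ applies from a later time. ∎

## References

Theorem and section numbers for [1] refer to the arXiv version.

1. Y. Mori, A. Rodenberg, D. Spirn, *Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow*, Comm. Pure Appl. Math. 72 (2019); arXiv:1704.08392.
2. F.-H. Lin, J. Tong, *Solvability of the Stokes immersed boundary problem in two dimensions*, Comm. Pure Appl. Math. 72 (2019); arXiv:1703.03124.
3. E. García-Juárez, Y. Mori, R. M. Strain, *The Peskin problem with viscosity contrast*, Anal. PDE 16 (2023); arXiv:2009.03360.
4. K. Chen, Q.-H. Nguyen, *The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data*, arXiv:2107.13854.
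5. S. Cameron, R. M. Strain, *Critical local well-posedness for the fully nonlinear Peskin problem*, arXiv:2112.00692.
6. E. García-Juárez, S. V. Haziot, *Critical well-posedness for the 2D Peskin problem with general tension*, arXiv:2311.10157.
7. K. Chen, R. Hu, Q.-H. Nguyen, *Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics*, arXiv:2604.10682.
8. E. García-Juárez, P.-C. Kuo, Y. Mori, R. M. Strain, *Well-posedness of the 3D Peskin problem*, arXiv:2301.12153.
9. A. Telekicherla Kandalam, D. Spirn, *Anchored Peskin problem*, arXiv:2604.27219.
10. J. Tong, D. Wei, *Geometric properties of the 2-D Peskin problem*, arXiv:2304.09556.
11. F. Dondi, M. Lanza de Cristoforis, *Regularizing properties of the double layer potential of second order elliptic differential operators*, arXiv:2103.06971.
12. M. Dalla Riva, P. Luzzini, P. Musolino, *Shape analyticity and singular perturbations for layer potential operators*, arXiv:2203.01836.
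13. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.
14. B.-V. Matioc, *The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results*, Anal. PDE 12 (2019), 281–332.
15. A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
16. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
17. G. C. Hsiao, W. L. Wendland, *Boundary Integral Equations*, Springer, 2008.
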